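# Realizability of point processes has no Borel criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be an infinite, locally compact, second countable space and let $N\ge2$. We prove that the set of tuples $(\rho_1,\dots,\rho_N)$ which are the first $N$ correlation functions of a point process on $X$ is complete analytic, and hence not Borel. The same holds for the densities and pair correlation functions $g$ of stationary processes on $\mathbb R^d$, in every dimension, even when $g-1$ is required to be a Schwartz function. Kuna, Lebowitz and Speer characterized realizability under the extra requirement of a finite third moment. Our results show that, once this requirement is dropped, no countable combination of inequalities and no Borel family of tests characterizes realizability, and no Borel rule produces a realizing process whenever one exists. A criterion with one existential quantifier over integer sequences does hold, and this quantifier cannot be removed.

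## 1. Introduction

A *point process* on a space $X$ is a random, locally finite collection of particles. Its $k$th *correlation function* $\rho_k$ records the expected number of ordered $k$-tuples of distinct particles in each region of $X^k$. In the theory of fluids and random media one often has candidates for the first few correlation functions, with no process behind them. The *realizability problem* asks for conditions on $\rho_1,\dots,\rho_N$, usually with $N=2$, which hold exactly when some process has these correlation functions [9, 10].

This is a truncated moment problem in infinitely many variables. It has an evident necessary condition: every nonnegative polynomial in the configuration must be assigned a nonnegative mean. Lenard [13] showed that positivity suffices when correlation functions of all orders are prescribed. For $N=2$, Kuna, Lebowitz and Speer [10] showed that it suffices in the presence of a hard core and fails to suffice in general. They also showed that a stronger condition characterizes realizability by a process with finite local third moments. Later work uses more general auxiliary functions in place of the third moment [2, 11]. Exact answers without an auxiliary function are known in finitely many variables [1, 6]. This leaves the question with which [10] began, that of characterizing realizability itself in terms of the given correlation functions alone.

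We show that no such characterization exists, in a precise sense. For every infinite $X$ and every $N\ge2$, the realizable data form a *complete analytic* set. Such a set cannot be built from closed conditions by countable unions, intersections and complements, however often these are repeated. Nor can it be described by requiring the data to pass every test in a Borel family. The phenomenon is not caused by singular data. It occurs for smooth, compactly supported correlation functions. It also occurs in the setting of the theory of fluids: stationary processes on $\mathbb R^d$ whose pair correlation function is smooth and tends rapidly to one. All our examples satisfy the positivity condition.

This is different from computational hardness. The realizability problem for a lattice gas on a finite set is NP-complete [15], but its solution set is a polytope. The closest results in spirit that we know of come from other subjects: Kaufman's theorem that the norm-attaining functionals on a Banach space need not form a Borel set [7], and the theorem of Foreman, Rudolph and Weiss that isomorphism of ergodic transformations is complete analytic [4].

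The proof attaches correlation functions to a binary tree, with finitely many species of particles at each node. Second moments can enforce linear relations and exclusions among the particle numbers. We use these to make an "active" node force one of its children to be occupied in the same configuration. A configuration has finitely many particles, so the resulting run of occupied nodes must stop. It can stop only at a right child, and there one moment of order $N$ forces a new run to start, in another configuration. Hence a realization exists only if the tree has a branch that turns right infinitely often. For the converse, the prescribed moments must not depend on which branch is used. We arrange this with a background of "idle" configurations whose weights absorb the difference.

Section 2 contains definitions. In Section 3 we give a necessary and sufficient condition with a free parameter and prove the main theorem for general $X$. Section 4 treats stationary processes. In Section 5 we draw the consequences for possible criteria, including those for the representability of bosonic density matrices [5].

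Realizability also arises in conjectures on sphere packing [17, 18] and in the study of the zeros of the zeta function [12]. Our theorems do not affect problems with a hard core, for which positivity remains the exact answer. They show that some restriction of this kind is unavoidable in a general theory.

## 2. Definitions

Throughout, $X$ is a locally compact Hausdorff space with a countable base. Let $\mathcal N(X)$ be the Polish space of integer-valued Radon measures $\eta=\sum_i\delta_{x_i}$ on $X$, with the vague topology, and write $\langle f,\eta\rangle=\int f\,d\eta$. A point process is a Borel probability measure $\mu$ on $\mathcal N(X)$. The point processes themselves form a Polish space under weak convergence [3].

### 2.1. Correlation functions

Let $\eta^{\odot k}$ be the sum of the unit masses at $(x_{i_1},\dots,x_{i_k})$ over distinct indices. The correlation functions of $\mu$ are the measures $\rho_k=\mathbb E_\mu\,\eta^{\odot k}$.

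Let $\mathcal D_N(X)$ be the Polish space of tuples $\boldsymbol\rho=(\rho_1,\dots,\rho_N)$, where $\rho_k$ is a symmetric Radon measure on $X^k$, again with the vague topology. Let $\mathcal R_N(X)\subset\mathcal D_N(X)$ be the set of *realizable* tuples, those which are the first $N$ correlation functions of a point process.

A *polynomial* is a function $P(\eta)=f_0+\sum_{k=1}^N\langle f_k,\eta^{\odot k}\rangle$ with $f_0\in\mathbb R$ and symmetric $f_k\in C_c(X^k)$. We put
$$\mathcal L_{\boldsymbol\rho}(P)=f_0+\sum_{k=1}^N\int f_k\,d\rho_k .$$
The *positivity condition* says that $\mathcal L_{\boldsymbol\rho}(P)\ge0$ whenever $P\ge0$. It holds on the closure of $\mathcal R_N(X)$.

### 2.2. Analytic sets

We use the following facts from [8]. A subset of a Polish space is *analytic* if it is the image of a Borel subset of a Polish space under a Borel map. By Suslin's theorem, a set is Borel if both it and its complement are analytic. An analytic set is *complete* if every analytic subset of $\mathbb N^{\mathbb N}$ is a continuous preimage of it. A complete analytic set is not Borel. The set of trees on $\mathbb N_0$ that have an infinite branch is complete analytic [8, Theorem 27.1].

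The set $\mathcal R_N(X)$ is analytic. Indeed, the processes with finite local $N$th moments form a Borel set, and the map sending such a process to its correlation functions is Borel.

A *node* is a finite binary word $w$. Its length is $|w|$, its children are $w0$ and $w1$, and $u\le w$ means that $u$ is a prefix of $w$. Let $\mathcal T$ be the set of all prefix-closed sets $S$ of nodes which contain every word $0^j$. It is compact in the product topology. Let $\mathcal T^*$ consist of those $S\in\mathcal T$ which have an infinite branch containing infinitely many ones.

**Lemma 2.1.** *The set $\mathcal T^*$ is complete analytic and dense in $\mathcal T$.*

*Proof.* It is the projection of a Borel subset of $\mathcal T\times\{0,1\}^{\mathbb N}$. Given a tree $T$ on $\mathbb N_0$, let $S$ consist of the words $0^{n_1}1\cdots0^{n_k}10^j$ with $k=0$ or $(n_1,\dots,n_k)\in T$. The map $T\mapsto S$ is continuous, and $S\in\mathcal T^*$ exactly when $T$ has an infinite branch. For density, adjoin to a given $S$ the words $0^n1^j$, $j\ge1$, and let $n\to\infty$. ∎

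## 3. The realizability problem

### 3.1. A necessary and sufficient condition

We first record what can be done. The next result combines the idea of [10] with the de la Vallée Poussin criterion. It is close to the results of [11], and we include it to show that the main theorem is sharp.

Fix functions $0\le\chi_1\le\chi_2\le\dots\le1$ in $C_c(X)$ such that each compact set lies in $\{\chi_k=1\}$ for large $k$. For $\mathbf m\in\mathbb N^{\mathbb N}$ put
$$\Psi_{\mathbf m}(\eta)=\sum_{k\ge1}2^k\big(\langle\chi_k,\eta\rangle^N-m_k\big)_+ .$$

**Theorem 3.1.** *A tuple $\boldsymbol\rho\in\mathcal D_N(X)$ is realizable if and only if there exists $\mathbf m\in\mathbb N^{\mathbb N}$ such that*
$$\mathcal L_{\boldsymbol\rho}(P)\ge-1\quad\text{for every polynomial }P\ge-\Psi_{\mathbf m}.\tag{3.1}$$

*Proof.* If $\mu$ realizes $\boldsymbol\rho$, choose $m_k$ with $\mathbb E_\mu(\langle\chi_k,\eta\rangle^N-m_k)_+\le4^{-k}$. Then $\mathbb E_\mu\Psi_{\mathbf m}\le1$, and (3.1) follows.

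Conversely, assume (3.1) and write $\Psi=\Psi_{\mathbf m}$. The convex set $K=\{\mu:\mathbb E_\mu\Psi\le1\}$ is closed, since $\Psi$ is lower semicontinuous. It is tight, since each $\langle\chi_k,\eta\rangle$ has bounded mean on $K$ [10, Lemma 3.8]. For $k\ge j$ and $\mu\in K$ we have $\mathbb E_\mu(\langle\chi_j,\eta\rangle^N-m_k)_+\le2^{-k}$. So each polynomial $P$ is uniformly integrable over $K$, and $\mu\mapsto\mathbb E_\mu P$ is continuous on the compact set $K$. By the Hahn–Banach theorem it suffices to prove, for each $P$, that $\mathcal L_{\boldsymbol\rho}(P)\ge c$, where $c=\min_K\mathbb E_\mu P$.

The convex hull of the points $(\Psi(\eta),P(\eta))$ with $\Psi(\eta)<\infty$ misses the quadrant $(-\infty,1)\times(-\infty,c)$. Hence there are $a,b\ge0$, not both zero, with $a\Psi+bP\ge a+bc$ wherever $\Psi<\infty$. The empty configuration shows that $b>0$, so we may take $b=1$. For $a'>a$, condition (3.1) applied to $(P-c-a)/a'$ gives $\mathcal L_{\boldsymbol\rho}(P)\ge c+a-a'$. Let $a'\downarrow a$. ∎

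### 3.2. Nonexistence of a Borel criterion

For fixed $\mathbf m$, condition (3.1) is closed, but Theorem 3.1 requires a search through uncountably many sequences. Our main result shows that a search of this kind is unavoidable.

**Theorem 3.2.** *Let $X$ be infinite and $N\ge2$. There is a map $S\mapsto\boldsymbol\rho^S$ from $\mathcal T$ to $\mathcal D_N(X)$, with values in tuples of finite measures and continuous in total variation, such that:*

(a) *every $\boldsymbol\rho^S$ satisfies the positivity condition;*

(b) *$\boldsymbol\rho^S$ is realizable if and only if $S\in\mathcal T^*$.*

*In particular, $\mathcal R_N(X)$ is complete analytic. If $X=\mathbb R^d$, the measures $\rho_k^S$ can be chosen to have $C^\infty$ densities supported in the unit cube.*

**Remark 3.3.** Both hypotheses are needed. For $N=1$, Poisson processes realize all data. For finite $X$, every realizable tuple has a finitely supported realization [16], so $\mathcal R_N(X)$ is a countable union of polytopes. Thus $\mathcal R_N(X)$ is Borel if and only if $N=1$ or $X$ is finite.

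The theorem rests on a statement about integer vectors. Attach $3(N+1)$ *species* to each node, and let $A$ be the set of all species. A vector indexed by $A$, or an array indexed by $A^k$, *lives on* $w$ if its nonzero entries involve only species at nodes $u\le w$. We write $\|\cdot\|$ for the sum of the absolute values of the entries. The $k$th moment of a measure $\nu$ on $\mathbb N_0^A$ is the array $\int n^{\otimes k}\,\nu(dn)$.

**Proposition 3.4.** *Let $p_w>0$ be given, with $\sum_wp_w\le1$. There are symmetric arrays $M_w^{(k)}$, $1\le k\le N$, living on $w$, with $\|M_w^{(k)}\|\le p_w$ and with $M^{(1)}_w$ nonnegative and nonzero, which have the following properties. For $S\in\mathcal T$ put $M^{(k)}(S)=\sum_{w\in S}M^{(k)}_w$.*

(a) *If $S\in\mathcal T^*$, there are measures $\nu_w$, $w\in S$, on $\mathbb N_0^A$, such that $\nu_w$ has mass at most $p_w$ and is carried by vectors living on $w$. The $k$th moment of $\nu_w$ is $M_w^{(k)}$ for $k<N$, and the $N$th moment of $\sum_{w\in S}\nu_w$ is $M^{(N)}(S)$.*

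(b) *Suppose that a measure $\nu$ on $\mathbb N_0^A$ has second moments agreeing with $M^{(2)}(S)$ for all pairs of species whose nodes are equal, are siblings, or are parent and child. Suppose also that its $N$th moments agree with $M^{(N)}(S)$ for all $N$-tuples of species at a common node. Then $S\in\mathcal T^*$.*

*Proof of Theorem 3.2.* Choose pairwise disjoint Borel sets $B_a\subset X$, $a\in A$, and probability measures $\varphi_a$ carried by them. Distinct points will do. Take $p_w\le2^{-2|w|-1}$.

Moments and factorial moments up to order $N$ determine one another by universal linear formulas. Let $F^{(k)}(S)$ be the factorial moments corresponding to the arrays $M^{(k)}(S)$; for example, $F^{(2)}_{ab}=M^{(2)}_{ab}-\delta_{ab}M^{(1)}_a$. Put
$$\rho_k^S=\sum_{a_1,\dots,a_k}F^{(k)}_{a_1\dots a_k}(S)\;\varphi_{a_1}\otimes\dots\otimes\varphi_{a_k}.$$
The contribution of a node $w\in S$ has total variation $O(p_w)$. So these signed measures depend continuously on $S$.

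If $S\in\mathcal T^*$, complete $\sum_w\nu_w$ to a probability measure by adding mass at $0$. Sample $n$ from it, and for each $a$ place $n_a$ independent particles with law $\varphi_a$. This process realizes $\boldsymbol\rho^S$. Conversely, if a process realizes $\boldsymbol\rho^S$, the counts $n_a=\eta(B_a)$ have moments $M^{(k)}(S)$, so $S\in\mathcal T^*$. Since $\mathcal T^*$ is dense, every $\boldsymbol\rho^S$ is a limit of realizable tuples. It therefore consists of nonnegative measures and satisfies the positivity condition. Completeness follows from Lemma 2.1.

For $X=\mathbb R^d$, take the $B_a$ to be balls in the unit cube and the $\varphi_a$ to have smooth densities. Choose $p_w$ so small that the contribution of $w$ to each density has $C^{|w|}$ norm at most $4^{-|w|}$. The series then converge with all their derivatives. ∎

### 3.3. Construction of the moments

We now prove Proposition 3.4. A *type* is a vertex $v$ of the cube $\{0,1\}^{N+1}$. Two types are singled out:
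$$\mathbf 1=(1,1,1,\dots,1),\qquad\mathbf o=(0,0,1,\dots,1).$$
A node is a *break* if it is empty or ends in $1$. The *active type* $o_w$ of a node $w$ is $\mathbf o$ if $w$ is a break, and $\mathbf 1$ otherwise. The types other than $\mathbf 1$ and $o_w$ are *idle* at $w$.

Name the species at $w$, and the corresponding coordinates, $y_{w,i}$, $\bar y_{w,i}$ and $s_{w,i}$, where $1\le i\le N+1$. For the moment we ignore the coordinates $s$. Let $[v]_w$ be the vector with $y_{w,i}=v_i$, $\bar y_{w,i}=1-v_i$, and zeros at all other nodes. A *pattern on* $w$ is a vector
$$\xi=\sum_{u\le w}t_u[v_u]_u$$
with rational $t_u\ge0$. It is *idle* if $v_u$ is idle at $u$ whenever $t_u>0$. Let $E_k(w)$ be the linear span of the tensors $\xi^{\otimes k}$ over idle patterns $\xi$ on $w$.

**Lemma 3.5.** (a) *Let $1\le k\le N$, and let $k_u\le N-1$, $u\le w$, be nonnegative integers with sum $k$. For any types $v_u$, the symmetrized product of the tensors $[v_u]_u^{\otimes k_u}$ belongs to $E_k(w)$.*

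(b) *The space $E_N(w)$ contains $[\mathbf 1]_w^{\otimes N}+[\mathbf o]_w^{\otimes N}$ if $w$ is a break, and $[\mathbf 1]_w^{\otimes N}$ otherwise.*

*Proof.* The vector $[v]_u$ is affine in $v$. Hence, for each face $F$ of the cube of dimension greater than $j$,
$$\sum_{v\in F}(-1)^{v_1+\dots+v_{N+1}}[v]_u^{\otimes j}=0 .\tag{3.2}$$
Taking the whole cube and $j=N$ gives (b), because $\mathbf 1$ and $\mathbf o$ have the same parity.

The faces $\{v_1=1\}$ and $\{v_1=0\}$ have dimension $N$, and each contains just one of $\mathbf 1$ and $\mathbf o$. So (3.2) expresses $[\mathbf 1]_u^{\otimes j}$ and $[\mathbf o]_u^{\otimes j}$ through idle types when $j\le N-1$. In (a) we may therefore assume that all the $v_u$ are idle. The tensor in question is then a multiple of a coefficient of the polynomial $(t_u)\mapsto(\sum_ut_u[v_u]_u)^{\otimes k}$. It lies in the span of the values of this polynomial at nonnegative rational points. ∎

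We next introduce the coordinates $s$. Define the linear forms
$$t_w=y_{w,1}+\bar y_{w,1},\qquad D_w=\sum_{i:(o_w)_i=1}\bar y_{w,i}+\sum_{i:(o_w)_i=0}y_{w,i}.$$
On a pattern, $D_w$ equals $t_w$ times the Hamming distance from $v_w$ to $o_w$. Positive rationals $\alpha_0\ge\alpha_1\ge\cdots$ will be chosen below. Let $\Lambda$ be the linear map which extends a vector in the coordinates $y,\bar y$ by
$$s_{w,i}=y_{w0,i}+y_{w1,i}-\frac{\alpha_{|w|+1}}{\alpha_{|w|}}\,(t_w-D_w).\tag{3.3}$$
We have $\|\Lambda\xi\|\le C\|\xi\|$, where $C\ge1$ depends only on $N$. If $\xi$ is a pattern on $w$, then $\Lambda\xi$ lives on $w$. We call $\xi$ *admissible* if $\Lambda\xi\ge0$, and *integral* if $\Lambda\xi$ has integer entries. Every pattern has an integral positive multiple. Idle patterns are admissible, since $t_u\le D_u$ at every node.

We make three choices, in the following order.

*The weights.* For each node $w$ choose $\beta_w(\xi)>0$, for all nonzero idle patterns $\xi$ on $w$, so that
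$$\sum_\xi\beta_w(\xi)(C\|\xi\|)^N\le p_w/3 .$$
Put $Z_w=\sum_\xi\beta_w(\xi)\,\xi^{\otimes N}$.

*The amplitudes.* Write $e_w=\alpha_{|w|}[\mathbf o]_w$. Choose $\alpha_0$ so that $(C\|e_\varnothing\|)^N\le p_\varnothing/3$. For $w\ne\varnothing$, let $b$ be the longest break that is a proper prefix of $w$, and put
$$r_w^-=e_b+\sum_{b<u<w}\alpha_{|u|}[\mathbf 1]_u,\qquad r_w=r_w^-+\alpha_{|w|}[\mathbf 1]_w,$$
$$C_w=r_w^{\otimes N}-(r_w^-)^{\otimes N}+\mathbb 1_{\{w\text{ is a break}\}}\,e_w^{\otimes N}.$$
Suppose that $\alpha_0,\dots,\alpha_{\ell-1}$ have been chosen and $|w|=\ell$. Then $C_w=\sum_{k=1}^N\alpha_\ell^kT_k$, with tensors $T_k$ that do not depend on $\alpha_\ell$.

For $k<N$, the tensor $T_k$ is a combination of symmetrized products of degree $k$ at $w$ and of total degree $N-k$ at earlier nodes. So $T_k\in E_N(w)$ by Lemma 3.5(a). Also $T_N\in E_N(w)$ by Lemma 3.5(b). Fix a finite expansion of each $T_k$ in powers of idle patterns. There are finitely many nodes of length $\ell$, so we can choose $\alpha_\ell$ small enough that for all of them
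$$C_w=\sum_\xi c_w(\xi)\,\xi^{\otimes N},\qquad|c_w(\xi)|\le\beta_w(\xi).\tag{3.4}$$

If $w\neq\varnothing$ is a break, then $r_w$ is admissible. Indeed, each node $u$ with $b\le u<w$ carries its active type, and (3.3) gives $s_{u,i}=\alpha_{|u|+1}-\alpha_{|u|+1}=0$. At every other node $t_u\le D_u$.

*The background.* Let $\omega_w$ be a measure on the nonzero integral idle patterns on $w$, giving positive mass to each of them, with
$$\int(1+C\|\xi\|)^N\,\omega_w(d\xi)\le p_w/3 .$$

Finally define
$$M_w^{(k)}=\int(\Lambda\xi)^{\otimes k}\,\omega_w(d\xi)+\mathbb 1_{\{k=N\}}\,\Lambda^{\otimes N}\big(Z_w+\mathbb 1_{\{w=\varnothing\}}\,e_\varnothing^{\otimes N}\big).\tag{3.5}$$
These arrays have the support, sign and size required in Proposition 3.4.

### 3.4. From a branch to a measure

*Proof of Proposition 3.4(a).* Fix a branch of $S$ with infinitely many breaks $\varnothing=b_0<b_1<\cdots$. The definition of $C_w$ telescopes:
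$$\sum_{b_j<w\le b_{j+1}}C_w=r_{b_{j+1}}^{\otimes N}-e_{b_j}^{\otimes N}+e_{b_{j+1}}^{\otimes N}.$$
Put $c_w'=c_w$ for nonempty $w$ on the branch, and $c'_w=0$ for other $w$. Summing over $j$ and using (3.4), we obtain, entry by entry,
$$e_\varnothing^{\otimes N}+\sum_{w\in S}Z_w=\sum_{j\ge1}r_{b_j}^{\otimes N}+\sum_{w\in S}\sum_\xi\big(\beta_w(\xi)-c'_w(\xi)\big)\xi^{\otimes N}.\tag{3.6}$$
Every term on the right has the form $\gamma\,\xi^{\otimes N}$ with $\gamma\ge0$ and $\xi$ admissible. Assign the term $r_{b_j}^{\otimes N}$ to the node $b_j$, and each other term to its index $w$. A term assigned to $w$ involves a pattern on $w$.

Fix $w\in S$ and list its terms as $\gamma_l\,\xi_l^{\otimes N}$, $l\ge1$. For $1\le k<N$, Lemma 3.5(a) shows that $\xi_l^{\otimes k}\in E_k(w)$. For an integral idle pattern $\zeta$, the invertibility of the Vandermonde matrix gives a signed measure on $\zeta,2\zeta,\dots,N\zeta$ whose $k$th moment is $\zeta^{\otimes k}$ and whose other moments of orders $1,\dots,N$ vanish. Combining these facts, we find a finitely supported signed measure $\tau_{l,k}$ on the nonzero integral idle patterns on $w$ whose $k$th moment is $\xi_l^{\otimes k}$ and whose other moments of orders $1,\dots,N$ vanish.

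Let $K_l$ be a positive integer with $K_l\xi_l$ integral. The signed measure
$$\gamma_lK_l^{-N}\delta_{K_l\xi_l}-\sum_{k=1}^{N-1}\gamma_lK_l^{k-N}\tau_{l,k}\tag{3.7}$$
has $N$th moment $\gamma_l\xi_l^{\otimes N}$, and its moments of orders $1,\dots,N-1$ vanish. Take $K_l$ so large that the first term has mass at most $2^{-l}p_w/3$ and the subtracted sum is bounded in absolute value by $2^{-l}\omega_w$.

Add all the measures (3.7) to $\omega_w$, and let $\nu_w$ be the image of the result under $\Lambda$. This is a nonnegative measure on $\mathbb N_0^A$ of mass at most $p_w$. The subtracted terms are dominated by $\omega_w$, so moments can be computed term by term. The assertions now follow from (3.5) and (3.6). ∎

### 3.5. From a measure to a branch

*Proof of Proposition 3.4(b).* We regard $y,\bar y,s,t,D$ as functions of $n\in\mathbb N_0^A$. Consider the quadratic forms
$$(y_{w,i}+\bar y_{w,i}-t_w)^2,\qquad y_{w,i}\,\bar y_{w,i},\qquad t_{w0}\,t_{w1},$$
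together with the square of the difference of the two sides of (3.3). They are nonnegative on $\mathbb N_0^A$, and they vanish at $\Lambda\xi$ for every pattern $\xi$. By (3.5) and the hypothesis, their integrals vanish. Moreover,
$$\sum_a\nu(n_a\ne0)\le\sum_aM^{(2)}_{aa}(S)<\infty .$$
So for $\nu$-almost every $n$ the following hold:

1. At each node, either all $y_{w,i}$ and $\bar y_{w,i}$ vanish, or they equal $t_w[v]_w$ for some type $v$ and $t_w>0$. In the second case we say that $w$ is *occupied with type* $v$.
2. No two siblings are both occupied.
3. The relations (3.3) hold.
4. Only finitely many nodes are occupied, and all of them belong to $S$.

The last assertion uses the fact that $M^{(2)}_{aa}(S)=0$ for species at nodes outside $S$.

Call $w$ *active* if it is occupied with type $o_w$. Then $t_w-D_w>0$, so (3.3) and $s_{w,i}\ge0$ give $y_{w0,i}+y_{w1,i}>0$ for every $i$. By 1 and 2, one child of $w$ is occupied with type $\mathbf 1$. If this child is $w0$, it is active in turn. By 4, the process must stop. Thus, almost everywhere,
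$$w\text{ active}\ \Longrightarrow\ \text{some }w0^j1\in S\text{ is occupied with type }\mathbf 1.\tag{3.8}$$

Now consider the form of degree $N$
$$H_w=(y_{w,1}-\bar y_{w,2})\,y_{w,3}\cdots y_{w,N+1}.$$
It equals $t_w^N$ if $w$ is occupied with type $\mathbf 1$, equals $-t_w^N$ if $w$ is occupied with type $\mathbf o$, and vanishes otherwise. When $w$ is a break, $H_w$ therefore vanishes on all idle patterns. By (3.5) and the hypothesis,
$$\int H_\varnothing\,d\nu=-\alpha_0^N,\qquad\int H_w\,d\nu=0\quad\text{for every break }w\ne\varnothing.\tag{3.9}$$

The first identity shows that $\varnothing$ is active on a set of positive measure. Suppose that a break $b$ is active on a set of positive measure. By (3.8), some $b'=b0^j1\in S$ is occupied with type $\mathbf 1$ on a set of positive measure. By (3.9), $b'$ is then also occupied with type $\mathbf o$, that is, active, on a set of positive measure. Induction yields a branch of $S$ with infinitely many ones. ∎

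## 4. Realizability for stationary processes

Let $X=\mathbb R^d$ and $N=2$. Translation invariant data with a density have the form
$$\rho_1=\rho\,dx,\qquad\rho_2=\rho^2g(x_2-x_1)\,dx_1\,dx_2 .$$
We require $h=g-1$ to lie in the real Schwartz space $\mathscr S(\mathbb R^d)$. The pairs $(\rho,h)$ then form a Polish space. Those realized by a stationary process form an analytic set, by the argument of Section 2.2.

**Theorem 4.1.** *For every $d\ge1$ there is a continuous map $S\mapsto(\rho_S,h_S)$ from $\mathcal T$ to $(0,\infty)\times\mathscr S(\mathbb R^d)$ such that:*

(a) *every $(\rho_S,h_S)$ satisfies the positivity condition;*

(b) *$(\rho_S,h_S)$ is realized by a stationary point process if and only if $S\in\mathcal T^*$.*

*In particular, the pairs realized by stationary processes form a complete analytic set.*

We represent the vectors of Section 3 by finite clusters of particles, which we call molecules, and scatter these through space. Translation averaging removes the names of the species. Most of the work lies in recovering them from the geometry of an arbitrary realization.

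### 4.1. Construction of the data

There are nine kinds of species at each node. Divide $\{1,\dots,27\}$ into nine groups of three *zones*, one group for each kind. Put
$$z_i=100^i,\qquad L=100^{28}.$$
Every nontrivial combination of $z_1,\dots,z_{27},L$ with integer coefficients of modulus at most $9$ has modulus greater than $10$.

Enumerate the nodes in order of increasing length, and put $\lambda_w=1000^{-j-1}$ if $w$ is the $j$th node. Let
$$\varepsilon_\ell=10^{-3}\min\{\lambda_w:|w|\le\ell+1\},\qquad P(w,i)=|w|L+z_i+i\lambda_w .$$
Fix a unit coordinate vector $\mathbf e$, say the first, and a smooth probability density supported in the unit ball. Let $\varphi_{w,i}$ be this density, scaled by $\varepsilon_{|w|}$ and centred at $P(w,i)\mathbf e$.

The *molecule* of a finitely supported $n\in\mathbb N_0^A$ is constructed as follows. For each species $a$, with node $w$, and for each of the three zones $i$ of its kind, place $n_a$ independent particles with density $\varphi_{w,i}$. We write $a(w,i)$ for this species.

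To keep molecules apart we use Matérn's first thinning [14]. Take a Poisson process of pairs $(x,w)$ with intensity $4^{-|w|}dx$. Attach to each pair the box $x+Q_w$, where
$$Q_w=[-L,(|w|+2)L]\times[-L,L]^{d-1}.$$
Retain the pairs whose box meets no other box, and call them *slots*. Slots with mark $w$ have intensity
$$\kappa_w=4^{-|w|}\exp\Big(-\sum_u4^{-|u|}\operatorname{vol}(Q_w-Q_u)\Big)>0 .$$
Their pair density $q_{ww'}(x)$ vanishes if $Q_w$ meets $x+Q_{w'}$. Otherwise
$$q_{ww'}(x)=\kappa_w\kappa_{w'}\exp\Big(\sum_u4^{-|u|}\operatorname{vol}\big((Q_w-Q_u)\cap(x+Q_{w'}-Q_u)\big)\Big).$$
Both $q_{ww'}$ and $\kappa_w\kappa_{w'}$ are at most $1$. Once $|x|$ exceeds a fixed multiple of $1+|w|+|w'|$, only nodes with $|u|\ge c|x|$ contribute to the last sum. Hence, for every $r$,
$$|q_{ww'}(x)-\kappa_w\kappa_{w'}|\le C_r(1+|w|+|w'|)^r(1+|x|)^{-r}.\tag{4.1}$$

Apply Proposition 3.4 with $p_w=\kappa_w\exp(-1/\varepsilon_{|w|})$. Write $\check f(x)=f(-x)$, and put
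$$f_w=\sum_{u,i}\big(M^{(1)}_w\big)_{a(u,i)}\,\varphi_{u,i},\qquad\rho_S=\sum_{w\in S}\int f_w>0,$$
$$G_S=\sum_{(u,i),(u',i')}\Big(M^{(2)}_{a(u,i),a(u',i')}(S)-\mathbb 1_{\{(u,i)=(u',i')\}}M^{(1)}_{a(u,i)}(S)\Big)\,\check\varphi_{u,i}*\varphi_{u',i'} .$$
Define $h_S$ by
$$\rho_S^2(1+h_S)=G_S+\sum_{w,w'\in S}\frac{q_{ww'}}{\kappa_w\kappa_{w'}}*\check f_w*f_{w'} .\tag{4.2}$$

Subtracting $\rho_S^2$ replaces $q_{ww'}/(\kappa_w\kappa_{w'})$ by $q_{ww'}/(\kappa_w\kappa_{w'})-1$. The factor $\exp(-1/\varepsilon_{|w|})$ in $p_w$ dominates all powers of $2^{|w|}$ and $1/\varepsilon_{|w|}$. By (4.1), the resulting series over nodes converge in every Schwartz seminorm, uniformly in $S$. So $h_S\in\mathscr S(\mathbb R^d)$, and $(\rho_S,h_S)$ is continuous in $S$.

Suppose that $S\in\mathcal T^*$. Independently in each slot $(x,w)$ with $w\in S$, sample $n$ from $\nu_w/\kappa_w$, with the remaining probability placed at $0$. Insert the molecule of $n$, translated by $x$. The resulting process is stationary and has density $\rho_S$. By Proposition 3.4(a), pairs within a molecule contribute $G_S$ to its pair density, and pairs from different molecules contribute the sum in (4.2). This proves the "if" part of Theorem 4.1(b). Part (a) follows because $\mathcal T^*$ is dense.

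### 4.2. Recovering the molecules

Now let $S\in\mathcal T$, and let $\eta$ be any stationary process realizing $(\rho_S,h_S)$. We construct a measure satisfying the hypotheses of Proposition 3.4(b).

The support of $f_w$ lies at distance at least $L-1$ from the complement of $Q_w$. So the sum in (4.2) vanishes for $|x|\le3L/2$, and there the pair density equals $G_S$. A *window* is a closed ball with centre $(P(w',i')-P(w,i))\mathbf e$ and radius $2\varepsilon_{\min(|w|,|w'|)}$, where $w$ and $w'$ are equal or are parent and child. Since $M^{(2)}(S)$ vanishes on incomparable nodes, almost surely
$$\text{every difference of two particles of length at most }3L/2\text{ lies in a window.}\tag{4.3}$$
Each window lies within distance $1/100$ of a point $(kL+z_{i'}-z_i)\mathbf e$ with $k\in\{0,\pm1\}$. By the choice of the $z_i$, $\lambda_w$ and $\varepsilon_\ell$, a window with $i\ne i'$ is disjoint from all other windows.

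Below, the *intensity* of a sum of nonnegative terms means its expected value per unit volume. By stationarity, it does not depend on which particle is used to locate each term.

*Step 1: clumps.* By (4.3), being at distance at most $1$ is an equivalence relation on the particles. Call its classes *clumps*. Two particles are at distance either less than $1.02L$ or more than $1.5L$. In the first case we call their clumps *near*. Two near clumps have a well-defined *offset* $kL+z_{i'}-z_i$. For three mutually near clumps the offsets add, as formal integer combinations of $L$ and the $z_i$.

We claim that the positions of any set of mutually near clumps, taken formally modulo $L$, lie in a set of the form
$$\{c+\sigma z_i:1\le i\le27\},\qquad\sigma=\pm1.\tag{4.4}$$
To see this, put one clump at $0$. The other nonzero positions have the form $z_i-z_j$. Two distinct such positions must share $i$ or share $j$, since their difference has the same form. A family of ordered pairs, any two of which share their first or second entry, all share the first entry or all share the second. This proves the claim.

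*Step 2: triples.* Join two clumps if their offset is $z_{i'}-z_i$, where $i\ne i'$ are zones of the same kind. Apply (4.4) to a clump and its neighbours. It shows that a clump $Y$ has degree at most two, and that if the degree is two, the three clumps are mutually joined.

Write $|Y|$ for the number of particles in $Y$. The intensity of $\sum_Y|Y|^2$ is
$$\rho_S+\int_{|x|\le1}G_S=3\sum_aM^{(2)}_{aa}(S).$$
The intensity of $\sum|Y||Y'|$, over ordered joined pairs, is the mass of $G_S$ in the corresponding windows, namely $6\sum_aM^{(2)}_{aa}(S)$. Consequently
$$\sum_Y(2-\deg Y)|Y|^2+\frac12\sum_{(Y,Y')\text{ joined}}(|Y|-|Y'|)^2$$
has intensity zero. Almost surely, then, the clumps are partitioned into *triples* of equal size. A triple lies at formal positions $c+\sigma z_i$, where $i$ runs through the zones of one kind. Three such positions determine $\sigma$ and the indices. So each triple has a unique kind and orientation $\sigma$, and each clump has a unique zone.

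*Step 3: sites.* If one clump of a triple is near a clump of another triple, all six clumps are mutually near. By (4.4), the two triples have the same orientation $\sigma$. The offset from zone $i$ of the first to zone $i'$ of the second is $\sigma(kL+z_{i'}-z_i)$, with $k\in\{0,\pm1\}$ independent of $i$ and $i'$.

The relation $k=0$ groups the triples into *sites*. A site has at least three occupied zones and at most one clump in each zone. When $k=1$, we say that the second site *follows* the first. By the additivity of offsets this is well defined, and each site has at most one follower and at most one predecessor.

*Step 4: labels.* Consider particles $x,x'$ in distinct zones $i,i'$ of one site. By (4.3), there is a unique node $w$, the *label* of the pair, such that
$$\sigma(x'-x)\cdot\mathbf e=z_{i'}-z_i+(i'-i)\lambda_w+\delta,\qquad|\delta|\le2\varepsilon_{|w|}.\tag{4.5}$$
If instead the site of $x'$ follows that of $x$, and $i\ne i'$, there are a unique node $w$ and a unique child $w'$ of $w$ such that
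$$\sigma(x'-x)\cdot\mathbf e=L+z_{i'}-z_i+i'\lambda_{w'}-i\lambda_w+\delta,\qquad|\delta|\le2\varepsilon_{|w|}.\tag{4.6}$$

We use the following consequence of the spacing of the $\lambda_w$. Take a sum of at most five terms $c_r\lambda_{w_r}$, with integers $|c_r|\le27$, and let $\lambda_v$ be the largest $\lambda_{w_r}$. If the sum has modulus at most $\lambda_v/100$, then the coefficients of the terms with $w_r=v$ add to zero. In each application below, the sum is bounded by three errors $\delta$, each at most $2\lambda_v/1000$.

First take three particles in distinct zones $i,i',i''$ of one site, and add (4.5) around the triangle. The coefficients are $i'-i$, $i''-i'$ and $i-i''$. No nonempty proper subsum of these vanishes, so the three labels agree. Any two labelled pairs in a site are connected by a sequence of such triangles. Thus each site has a single label.

Next let a site with label $u'$ follow a site with label $u$. Take particles in zones $i_1,i_2$ of the earlier site and in zone $i'$ of the later site, with the three zones distinct. Let $(w_1,w_1')$ and $(w_2,w_2')$ be the pairs of nodes given by (4.6). Adding around the triangle shows that
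$$-i_1\lambda_{w_1}+i_2\lambda_{w_2}+(i_1-i_2)\lambda_u+i'\lambda_{w_1'}-i'\lambda_{w_2'}$$
is bounded by the errors. The largest $\lambda$ is not $\lambda_{w_1'}$ or $\lambda_{w_2'}$, since a parent has a larger $\lambda$ than its children. No nonempty proper subsum of the first three coefficients vanishes. Hence $w_1=w_2=u$. So (4.6) always holds with $w=u$ between these two sites.

Finally take one particle in the earlier site and two in the later one, again in three distinct zones. The terms in $\lambda_u$ cancel, leaving
$$i_2'\lambda_{w_2'}-i_1'\lambda_{w_1'}+(i_1'-i_2')\lambda_{u'},$$
where $w_1'$ and $w_2'$ are children of $u$. The errors are small enough because $\varepsilon_{|u|}\le\lambda_{w_1'}/1000$. It follows that $w_1'=w_2'=u'$. Thus $u'$ is a child of $u$, and (4.6) always holds with $(w,w')=(u,u')$.

*Step 5: the measure.* A *chain* is a maximal sequence of sites, each following the previous one. Its labels form a path in the tree of nodes, so it has a first site. It determines a vector $n\in\mathbb N_0^A$: the entry for a species at $w$ is the common size of the three clumps of that kind in the site labelled $w$, or zero if there are none. Let $\nu(B)$ be the intensity of chains with $n\in B$, each chain being located at the lexicographically first particle of its first site.

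Let $a$ and $a'$ be species at $w$ and $w'$, where $w'$ equals $w$ or is a child of $w$. Choose zones $i\ne i'$ of their respective kinds, and let $W$ be the window associated with $(w,i)$ and $(w',i')$. It is disjoint from all other windows, so
$$\int_WG_S=M^{(2)}_{aa'}(S).$$
By Steps 3 and 4, every ordered pair of particles with difference in $W$ belongs to a single chain. Each chain contributes exactly $n_an_{a'}$ such pairs. They run from zone $i$ to zone $i'$ when $\sigma=1$, and in the opposite direction when $\sigma=-1$. Taking intensities gives
$$\int n_an_{a'}\,d\nu=M^{(2)}_{aa'}(S).$$
For species at sibling nodes, both sides vanish. Proposition 3.4(b) now shows that $S\in\mathcal T^*$. This completes the proof of Theorem 4.1. ∎

## 5. Classes of criteria

Let $\mathcal D$ be the space of data in Theorem 3.2 or in Theorem 4.1, and let $\mathcal R$ be its realizable subset. In the second case, realizations are understood to be stationary.

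**Corollary 5.1.** (a) *There is no Polish space $Y$ with a Borel set $B\subset\mathcal D\times Y$ such that $\boldsymbol\rho\in\mathcal R$ exactly when $(\boldsymbol\rho,y)\in B$ for all $y\in Y$.*

(b) *No Borel map from $\mathcal D$ to point processes assigns a realization to every $\boldsymbol\rho\in\mathcal R$.*

(c) *If $X$ is infinite and $N\ge2$, the sequences $\mathbf m$ in Theorem 3.1 cannot be restricted to any countable family.*

*Proof.* In (a), the complement of $\mathcal R$ would be analytic, so $\mathcal R$ would be Borel by Suslin's theorem. In (b), $\mathcal R$ would equal the Borel set of data which are realized by their assigned process. In (c), $\mathcal R$ would be a countable union of closed sets. ∎

Part (a) covers any criterion which tests the data against all polynomials, or all sequences of polynomials, provided that the admissibility and the outcome of a test are Borel conditions. Part (b) covers any construction obtained by countably many Borel operations and limits. By contrast, for compact $X$ the condition of [10, Theorem 3.14] is a countable union of closed conditions, indexed by a bound on the third moment. The realizable pairs which that theorem does not cover therefore form a non-Borel set.

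The same obstruction appears in quantum mechanics. Call a pair of trace class operators *representable* if they are the one-particle and two-particle reduced density matrices of a state on bosonic Fock space.

**Corollary 5.2.** *If the one-particle space is separable and infinite-dimensional, the set of representable pairs is not Borel in the trace norm topology.*

*Proof.* Take the one-particle space to be $\ell^2(A)$, and use the factorial moments $F^{(k)}(S)$ of Section 3.2 with $N=2$. Let $\gamma_1^S$ be diagonal with entries $F^{(1)}_a(S)$. Let $\gamma_2^S$ be diagonal in the occupation number basis, with entries $F^{(2)}_{aa}(S)$ for double occupation and $2F^{(2)}_{ab}(S)$ for $a\ne b$. These operators depend continuously on $S$ in trace norm.

If $S\in\mathcal T^*$, Proposition 3.4(a) gives a mixture of occupation number states which represents them. Conversely, in any representing state the joint law of the occupation numbers has moments $M^{(1)}(S)$ and $M^{(2)}(S)$. So $S\in\mathcal T^*$ by Proposition 3.4(b). ∎

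The functions $h_S$ in Theorem 4.1 are not compactly supported, and for $d\ge2$ they are not radial. We do not know whether the theorem remains true under either of these further restrictions.
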